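# A Short Proof of a Tight Communication Lower Bound for VCG-based Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study maximal-in-range (MIR, or VCG-based) mechanisms that sell $m$ items to $n$ bidders with monotone submodular valuations. Write $\mathsf{MIR_{SubMod}}(m,k)$ for the best approximation ratio such a mechanism can achieve with $2^k$ bits of communication. Qiu and Weinberg [QW24] proved that $\mathsf{MIR_{SubMod}}(m,k)=\Omega(\sqrt{m/(k\log(m/k))})$ whenever $k=\Omega(\log m)$ and $n=\Omega(\sqrt{m/k})$.

- We give a short, self-contained proof of their theorem. One collision estimate for an additive hash function replaces the shattering theorem, the graph decomposition, and the counting of small cuts.
- The proof gives the stronger bound $\Omega(\sqrt{m/k})$. This is optimal up to a constant factor and confirms their conjecture that the lower bound can be improved.

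## 1 Introduction

A combinatorial auction distributes items $M=[m]$ among bidders $N=[n]$. Bidder $i$ privately holds a monotone valuation $v_i:2^M\to\mathbb R_+$. The designer seeks an *allocation*, that is, a tuple $A=(A_1,\dots,A_n)$ of disjoint bundles, with large *welfare* $\sum_i v_i(A_i)$.

The VCG mechanism maximizes welfare truthfully, but exact maximization takes exponential communication even for two submodular bidders [NS06]. This raises the question of how much welfare the VCG approach can retain when communication is limited.

### 1.1 Maximal-in-Range Mechanisms

An MIR mechanism fixes a set $\mathcal A$ of allocations in advance, called its *allocation bank*, and always selects a welfare maximizer within $\mathcal A$. VCG payments make every such rule truthful [NR07]. The bank is *$\alpha$-approximate* if it always contains an allocation with at least a $1/\alpha$ fraction of the optimal welfare.

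The main theorem of Qiu and Weinberg [QW24, Theorem 1.2] is the lower bound quoted in the abstract. We prove it in the following stronger form.

**Theorem 1.1.** *Let $m,n,k$ be positive integers with $k\ge\log m$. Every MIR mechanism for $n$ submodular bidders and $m$ items that communicates at most $2^k$ bits has approximation ratio greater than*
$$\frac16\min\left\{n,\ \left\lfloor\sqrt{m/k}\right\rfloor\right\}.$$
*Consequently, $\mathsf{MIR_{SubMod}}(m,k)=\Omega(\sqrt{m/k})$ whenever $k=\Omega(\log m)$ and $n=\Omega(\sqrt{m/k})$.*

The second statement follows from the first by raising $k$ to $\lceil\max\{k,\log m\}\rceil$. The table compares it with the earlier bounds.

| Submodular valuations | $2^k$ communication | $\mathrm{poly}(m)$ communication |
|---|---|---|
| Mechanism [QW24] | $O(\sqrt{m/k})$ | $O(\sqrt{m/\log m})$ |
| **Lower bound (Theorem 1.1)** | $\Omega(\sqrt{m/k})$ | $\Omega(\sqrt{m/\log m})$ |
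| Lower bound [QW24] | $\Omega(\sqrt{m/(k\log(m/k))})$ | $\Omega(\sqrt m/\log m)$ |

Appendix A, which is independent of the rest, gives a short proof of the matching upper bound. We do not revisit the results of [QW24] on general valuations.

### 1.2 Technical Highlights

**Technical Background: The Prior Lower Bound.** The proof in [QW24] starts from the fact that a good bank has many allocations, and ends with a reduction from Set Disjointness. It takes four steps to connect the two.

1. A generalized Sauer–Shelah lemma produces a large 2-shattered set of items, which is read as a graph on the bidders. This step loses the logarithm.
2. Repeatedly deleting cuts leaves a subgraph in which the allocation of every cut is hard to predict.
3. Random contraction bounds the number of small multiway cuts.
4. A union bound over these cuts gives a long list of allocations whose bundles cannot be mixed.

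**Technical Highlight: Checksums.** Lemma 3.2 replaces all four steps. Give each item a label in $\mathbb Z_q$, and call the sum of the labels in a bundle its *checksum*. When $t$ bidders divide a fixed set of items, their checksums have a fixed total. So if $t-2$ of them each insist on one particular checksum, the checksums of the other two determine each other. Those two bidders then face an ordinary two-party Set Disjointness problem on checksums. Allocations may be mixed freely, because every mixture obeys the same sum rule.

We need only show that the bank realizes a constant fraction of the $q^{t-1}$ possible vectors of checksums. Random labels achieve this once we pass to a minimal group of bidders that can divide some set of items in many ways.

### 1.3 Related Work

For MIR mechanisms with polynomial communication and submodular bidders, Dobzinski and Nisan [DN11] proved a lower bound of roughly $m^{1/6}$. Daniely, Schapira and Shahaf [DSS15] raised the exponent to $1/3$, and [QW24] raised it to $1/2$. We know of no other proof of the last result. The recent lower bounds of Qiu [Qiu26] concern a different restriction, dominant-strategy implementation.

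The two ends of our proof are borrowed. Lemma 3.1 is a version of a counting lemma of Buchfuhrer et al. [BDF+10], followed by the pigeonholing of bundle sizes from [QW24]. The valuations in Lemma 3.3 come from Nisan and Segal [NS06], and appear in [QW24] as *mild-desires* valuations. The idea of treating items as edges and seeking a well-connected group of bidders is also from [QW24].

The middle uses familiar techniques. Additive hashing of tuples with a fixed sum goes back to Coppersmith and Winograd [CW90]. Its multiparty version in [CVZ19] sorts collisions by rank, much as we sort them by connected components. Passing from collision probability to support size is standard from the leftover hash lemma [ILL89]. Obtaining connectivity from a minimal dense substructure is in the spirit of Mader [Mad72]. Our contributions are the checksum reduction and Lemma 3.2, which makes such hashing work for an arbitrary large family of allocations.

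## 2 Preliminaries and Notation

Logarithms are base 2. For $S\subseteq M$, write $\mathcal A|_S=\{(A_1\cap S,\dots,A_n\cap S):A\in\mathcal A\}$.

### 2.1 Splits, Slices and Checksums

**Definition 2.1 (Split, Slice).** A *split* of $R\subseteq M$ among a nonempty set $V\subseteq N$ is a tuple $(B_i)_{i\in V}$ of disjoint sets whose union is $R$. If $\mathcal B$ is a family of splits of $S$ among $N$, its *slices* are the sets
$$\mathcal B[V,R]=\Big\{(B_i)_{i\in V}\ :\ B\in\mathcal B,\ \bigcup_{i\in V}B_i=R\Big\},\qquad \emptyset\ne V\subseteq N,\quad R\subseteq S.$$

Note that $\mathcal B[N,S]=\mathcal B$, and that a slice with $|V|=1$ has at most one element.

**Definition 2.2 (Checksum).** Given labels $w\in\mathbb Z_q^R$, the *checksum* of $T\subseteq R$ is $w(T)=\sum_{j\in T}w_j\in\mathbb Z_q$. The *checksum vector* of a split $B$ of $R$ among $V$ is $h_w(B)=(w(B_i))_{i\in V}$. Its coordinates always sum to $w(R)$.

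### 2.2 Formal Statement of the Model

Protocols are deterministic and use a shared blackboard. Their cost is the worst-case number of bits written. A protocol *maximizes over $\mathcal A$* if, for all monotone submodular valuations, it selects a welfare maximizer in $\mathcal A$ and each bidder learns their own bundle. Ties may be broken arbitrarily, and payments play no role.

In *Set Disjointness* on a universe $Y$, Alice holds $X_1\subseteq Y$, Bob holds $X_2\subseteq Y$, and they must decide whether the sets intersect. This takes at least $|Y|$ bits, by the standard fooling-set argument. Indeed, the $2^{|Y|}$ inputs $(X,Y\setminus X)$ need distinct transcripts: if two shared a transcript, so would the two crossed inputs, and at least one of those intersects.

## 3 Communication Lower Bound

### 3.1 Part 1: Approximation Implies Many Splits

**Lemma 3.1.** *Let $n\ge6$, and let $\mathcal A$ be $n/6$-approximate for additive valuations. Then there are a set $S\subseteq M$, integers $a_1,\dots,a_n$, and a family $\mathcal B\subseteq\mathcal A|_S$ of splits of $S$ among $N$ such that $|B_i|=a_i$ for all $B\in\mathcal B$ and $i\in N$, and*
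$$|\mathcal B|\ \ge\ 2^{6m/n}/(m+1)^n.$$

*Proof.* Let $s=\lceil 6m/n\rceil$. Choose $f:M\to N$ uniformly at random, and set $v_i(T)=|T\cap f^{-1}(i)|$. The optimal welfare is $m$, so some allocation in $\mathcal A$ agrees with $f$ on at least $s$ items.

Let $b$ be the maximum, over sets $S$ of size $s$, of the number of splits of $S$ in $\mathcal A|_S$. A fixed split of $S$ agrees with $f$ on $S$ with probability $n^{-s}$. A union bound gives
$$1\ \le\ \binom ms\, b\,n^{-s}\ \le\ b\Big(\frac{em}{sn}\Big)^s\ \le\ b\,2^{-s}.$$
So some $\mathcal A|_S$ contains at least $2^s$ splits of $S$. They have at most $(m+1)^n$ different vectors of bundle sizes. Keep those with the most common one. ∎

### 3.2 Part 2a: Many Splits Imply Many Checksums

**Lemma 3.2.** *Let $q$ be a positive integer, and let $\mathcal B$ be a family of more than $(n^2q)^n$ splits of $S$ among $N$. Then there are a slice $\mathcal C=\mathcal B[V,R]$ with $t:=|V|\ge2$ and labels $w\in\mathbb Z_q^R$ such that $|h_w(\mathcal C)|\ge q^{t-1}/3$.*

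*Proof.* Put
$$F(u)=u!\,(nq)^{u-1}.$$
Among the slices with $|\mathcal B[V,R]|>F(|V|)$, let $\mathcal C=\mathcal B[V,R]$ be one with the fewest bidders. Such slices exist because $|\mathcal B|>(n^2q)^n\ge F(n)$. Also $t\ge2$, because $F(1)=1$.

Choose $B,B'\in\mathcal C$ and $w\in\mathbb Z_q^R$ uniformly and independently. Let $G$ be the multigraph on $V$ in which each item with different owners in $B$ and $B'$ is an edge joining those two owners. Isolated vertices count as components.

**Step I: $G$ rarely has many components.** We claim that for $1\le r\le t$,
$$\Pr[G\text{ has }r\text{ components}]\ \le\ \binom{t-1}{r-1}(nq)^{1-r}.\tag{1}$$
This is trivial for $r=1$, so let $r\ge2$ and fix $B$.

Suppose the components of $G$ form a given partition $\pi$ of $V$ into $r$ blocks. No item moves between blocks. Hence, for each $U\in\pi$, the tuple $(B'_i)_{i\in U}$ lies in the slice $\mathcal B[U,\bigcup_{i\in U}B_i]$. By minimality, this slice has at most $F(|U|)$ elements. So the number of $B'$ that produce $\pi$ is at most
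$$\prod_{U\in\pi}F(|U|)\ =\ (nq)^{t-r}\prod_{U\in\pi}|U|!\,.$$

The sum of $\prod_{U\in\pi}|U|!$ over all $\pi$ counts the partitions of $V$ into $r$ blocks with a linear order on each block. Each of these arises by ordering $V$ and cutting at $r-1$ of the $t-1$ gaps, so the sum is at most $t!\binom{t-1}{r-1}$. The number of $B'$ that produce $r$ components is therefore at most
$$(nq)^{t-r}\,t!\binom{t-1}{r-1}\ =\ F(t)\binom{t-1}{r-1}(nq)^{1-r}.$$
Dividing by $|\mathcal C|>F(t)$ proves (1).

**Step II: With few components, collisions are rare.** Fix $B$ and $B'$ for which $G$ has $r$ components. We claim that
$$\Pr_w[h_w(B)=h_w(B')]\ \le\ q^{r-t}.\tag{2}$$
Take a spanning forest of $G$ with $t-r$ edges, and fix the labels of all items outside it. Let $i$ be a leaf of the forest and $j$ its edge. In the equation $w(B_i)-w(B'_i)=0$, the only unknown is $w_j$, and its coefficient is $\pm1$. So the equation determines $w_j$. Delete this edge and repeat. At most one of the $q^{t-r}$ labelings of the forest gives a collision, which proves (2).

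**Step III: Fixing the labels.** By (1), (2) and $t\le n$,
$$\Pr[h_w(B)=h_w(B')]\ \le\ \sum_{r=1}^t\binom{t-1}{r-1}(nq)^{1-r}q^{r-t}\ =\ q^{1-t}\Big(1+\frac1n\Big)^{t-1}\ \le\ 3q^{1-t}.$$
Fix a $w$ for which this bound holds over the choice of $B$ and $B'$ alone. By Cauchy–Schwarz, two independent samples from a distribution on $z$ values coincide with probability at least $1/z$. Hence $|h_w(\mathcal C)|\ge q^{t-1}/3$. ∎

### 3.3 Part 2b: Many Checksums Yield a Set Disjointness Embedding

**Lemma 3.3.** *Let $q\ge4$ be an integer. Let $\mathcal B\subseteq\mathcal A|_S$ be a family of more than $(n^2q)^n$ splits of $S$ among $N$, all with bundle sizes $a_1,\dots,a_n$. Then every protocol that maximizes over $\mathcal A$ costs at least $q/3-2$ bits.*

*Proof.* Take $\mathcal C=\mathcal B[V,R]$ and $w$ from Lemma 3.2, and rename the bidders so that $V=[t]$. We have $\sum_{i\in V}a_i=|R|$. Moreover, $a_i\ge1$ for all $i\in V$. Otherwise the checksum vectors would have a fixed coordinate as well as a fixed sum, leaving at most $q^{t-2}<q^{t-1}/3$ of them.

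**The universe.** By pigeonhole, at least $q/3$ vectors in $h_w(\mathcal C)$ share the same last $t-2$ coordinates $c_3,\dots,c_t$. Put $c=w(R)-\sum_{i=3}^tc_i$. These vectors are
$$(y,\ c-y,\ c_3,\dots,c_t),\qquad y\in Y,$$
for some $Y\subseteq\mathbb Z_q$ with $|Y|\ge q/3$. We reduce from Set Disjointness on $Y$.

**The valuations.** Given $X_1,X_2\subseteq Y$, define the sets of desired checksums
$$D_1=X_1,\qquad D_2=\{c-y:y\in X_2\},\qquad D_i=\{c_i\}\quad(3\le i\le t).$$
Bidders outside $V$ have the zero valuation. For $i\in V$, let
$$v_i(T)\ =\ 2\min\{|T\cap R|,\,a_i\}\ -\ \mathbf 1\big[\,|T\cap R|=a_i\text{ and }w(T\cap R)\notin D_i\,\big].$$
Then $v_i(\emptyset)=0$, and items outside $R$ have marginal value $0$. The marginal value of adding a new item of $R$ to $T$ is

- $2$, if $|T\cap R|<a_i-1$;
- $1$ or $2$, if $|T\cap R|=a_i-1$;
- $0$ or $1$, if $|T\cap R|=a_i$;
- $0$, if $|T\cap R|>a_i$.

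These values are nonnegative and never increase as $T$ grows, so $v_i$ is monotone and submodular.

**Correctness.** Call $i\in V$ *satisfied* if they obtain their maximum value $2a_i$. We claim that some $A\in\mathcal A$ satisfies all of $V$ if and only if $X_1\cap X_2\neq\emptyset$.

Suppose $y\in X_1\cap X_2$. Some $B\in\mathcal C$ has checksum vector $(y,c-y,c_3,\dots,c_t)$. Since $\mathcal B\subseteq\mathcal A|_S$, some $A\in\mathcal A$ has $A_i\cap R=B_i$ for all $i\in V$. This allocation satisfies all of $V$.

Conversely, suppose $A$ satisfies all of $V$. Then $|A_i\cap R|\ge a_i$ for each $i\in V$. These $a_i$ sum to $|R|$, so equality holds throughout and the sets $A_i\cap R$ form a split of $R$ among $V$. Satisfaction now forces $w(A_i\cap R)\in D_i$ for every $i\in V$. The checksums total $w(R)$, so
$$w(A_1\cap R)\ =\ c-w(A_2\cap R).$$
The left side lies in $X_1$ and the right side lies in $X_2$, which proves the claim.

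**The simulation.** Bob plays bidder 2 and Alice plays everyone else. If any allocation in $\mathcal A$ satisfies all of $V$, then every welfare maximizer in $\mathcal A$ does. So after running the protocol, they solve Set Disjointness by sending one bit each, saying whether all their bidders in $V$ are satisfied. The protocol therefore costs at least $|Y|-2\ge q/3-2$ bits. ∎

**Wrapping Up (Proof of Theorem 1.1).** Let $n'=\min\{n,\lfloor\sqrt{m/k}\rfloor\}$. Every approximation ratio is at least 1, so we may assume $n'\ge6$. Then $m\ge36$ and $k\ge6$. Give all but $n'$ bidders the zero valuation and ignore their bundles. The result is an MIR mechanism for $n'$ bidders whose ratio and cost are no larger. So we may also assume $n=n'$, which gives $m/n\ge kn$.

Suppose the bank is $n/6$-approximate, and set $q=2^{k+3}$. Since $m+1\le2^{k+1}$ and $n^2\le m\le2^k$, the family from Lemma 3.1 has size
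$$|\mathcal B|\ \ge\ \frac{2^{6kn}}{2^{(k+1)n}}\ >\ 2^{(2k+3)n}\ \ge\ (n^2q)^n.$$
By Lemma 3.3, the mechanism communicates at least $2^{k+3}/3-2>2^k$ bits, a contradiction. ∎

**Remark 3.4.** Set Disjointness takes $\Omega(|Y|)$ bits even for randomized protocols with error $1/3$ [KS92]. The same reduction therefore gives the asymptotic bound of Theorem 1.1 for randomized protocols that find a maximizer in a fixed bank with probability at least $2/3$.

## 4 Conclusion

Theorem 1.1 and the mechanism of [QW24] show that the optimal ratio for MIR mechanisms is $\Theta(\sqrt{m/k})$ for submodular valuations. The same holds for XOS and subadditive valuations, since both classes contain the submodular valuations and the mechanism handles all three.

**Collection Disjointness.** Qiu and Weinberg [QW24, Appendix C] isolated the following problem as an obstacle to a tight bound. Each of $n\ge2$ players holds a family of $\ell$-subsets of $[n\ell]$, and they must decide whether they can choose pairwise disjoint sets, one from each family. Qiu and Weinberg expected its communication complexity to be $n^{\Theta(\ell)}$, and our argument confirms this for $\ell\ge10$.

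Apply Lemma 3.2, with $q=n^{\lfloor\ell/2\rfloor-3}$, to all splits of $[n\ell]$ into bundles of size $\ell$. There are at least $(n!)^\ell\ge n^{n\ell/2}>(n^2q)^n$ of them. In the reduction of Lemma 3.3, give each player $i\in V$ the $\ell$-subsets of $R$ with checksum in $D_i$, and give every other player all $\ell$-sets. A disjoint choice exists exactly when $X_1\cap X_2\ne\emptyset$, so $q/3$ bits are necessary. Announcing all the families takes only $n\binom{n\ell}{\ell}\le n(en)^\ell$ bits.

**Beyond MIR Mechanisms.** The reduction detects a welfare difference of one unit, so it relies on exact maximization over a fixed bank. It gives no bound for arbitrary deterministic truthful mechanisms.

## Appendix A: A Matching Mechanism

We reprove [QW24, Theorem 1.3]. The design with buckets and chunks is due to Qiu and Weinberg. An edge-coloring argument lets us use a single, arbitrary partition into buckets.

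**Theorem A.1.** *For positive integers $k$ with $\log m\le k\le m$, there is a $9\lceil\sqrt{m/k}\rceil$-approximate MIR mechanism for monotone subadditive valuations. It makes $2^{O(k)}$ simultaneous value queries to each bidder and runs in time $2^{O(k)}\mathrm{poly}(n)$.*

*Proof.* Let $t=\lceil\sqrt{m/k}\rceil$, and partition $M$ into $t$ *buckets* of at most $tk$ items each. We use two standard families of maps.

- A family $\mathcal H$ of maps $M\to[k]$ such that on every set of at most $k$ items, some member is injective. One can be listed in time $2^{O(k)}\mathrm{poly}(m)$ [NSS95].
- A family $\mathcal G$ of maps $N\to[t]$ such that any two distinct bidders collide under at most a $1/t$ fraction of its members. One can be listed in time $\mathrm{poly}(n,t)$ [CW79].

An allocation of a bucket $Q$ is *chunked* if, for some $\phi\in\mathcal H$, every bundle is a union of *chunks* $Q\cap\phi^{-1}(x)$. Any allocation of at most $k$ items of $Q$ extends to a chunked one.

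**The bank.** Include every allocation that gives $M$ to one bidder. Also include every allocation formed as follows: divide the bidders into $t$ groups by some $g\in\mathcal G$, match the groups to the buckets, and give each group a chunked allocation of its bucket.

**Communication and computation.** A bidder can receive at most $1+t|\mathcal H|2^k=2^{O(k)}$ different bundles, and we query them all. For each $g$, group, bucket and $\phi$, dynamic programming over sets of chunks finds the best allocation in $O(3^kn)$ steps. A maximum-weight bipartite matching for each $g$ completes the optimization.

**Approximation.** Fix an optimal allocation, and let $W$ be the best welfare in the bank. At most $t$ bidders hold more than $tk$ items, and together they contribute at most $tW$. Call the other bidders *small*. Call a group *light* if its small bidders hold at most $3tk$ items in total.

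Fix a small bidder and choose $g\in\mathcal G$ at random. The other small bidders in the same group hold at most $m/t\le tk$ items in expectation. By Markov's inequality, the group is light with probability at least $1/2$. So for some $g$, the small bidders in light groups carry at least half the welfare of all small bidders. Retain only these bidders.

For each group and bucket, take the items that the group's retained bidders hold in that bucket, and cut them into as few *pieces* of size at most $k$ as possible. The pieces are the edges of a bipartite multigraph between groups and buckets. Each group has degree at most $3t+t$, and each bucket has degree at most $t+t$. By Kőnig's theorem, a bipartite multigraph of maximum degree at most $4t$ decomposes into $4t$ matchings.

By subadditivity, the pieces of one matching preserve at least a $1/(4t)$ fraction of the retained welfare. This matching uses at most $k$ items of each bucket, so its allocation extends to one in the bank. The small bidders therefore contribute at most $8tW$, and the optimal welfare is at most $9tW$. ∎
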